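\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rank}{{\rm rank}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\mrank}{{\rm mrank}}
\newcommand{\vrank}{{\rm vrank}}
\newcommand{\ord}{{\rm ord}}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\NG}{{\mathcal N}\Gamma}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}

\begin{document}

\title[Mean Dimension and von Neumann-L\"{u}ck Rank]{Mean Dimension, Mean Rank, and von Neumann-L\"{u}ck Rank: a Short Proof}
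\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Liang proved that three invariants of a module $\cM$ over the integral group ring of a discrete amenable group are equal: the mean dimension of the dual action, the mean rank, and the von Neumann-L\"{u}ck rank. We give a short proof of this theorem in full generality. The two ranks are compared on one finite subset of $\cM$ at a time, by counting the relations which cross the boundary of a F{\o}lner set.

The proof makes no reduction to finitely presented modules, and does not use Elek's approximation theorem, L\"{u}ck's dimension-flatness theorem, or any convergence theorem for subadditive functions. Dimension flatness and the addition formula are obtained as consequences.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-introduction}

The mean dimension of Gromov \cite{Gromov} and Lindenstrauss and Weiss \cite{LW} measures, for an action of an amenable group $\Gamma$ on a compact space, the covering dimension per group element. A basic source of such actions is algebraic: every $\Zb\Gamma$-module $\cM$ gives an action of $\Gamma$ on the compact dual group $\widehat{\cM}$, and so a number $\mdim(\widehat{\cM})$.

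L\"{u}ck \cite{Luck98} constructed a dimension function on all modules over the group von Neumann algebra $\NG$. Its value on $\NG\otimes_{\Zb\Gamma}\cM$ is the von Neumann-L\"{u}ck rank $\vrank(\cM)$. Li and Liang discovered that this $L^2$-invariant equals $\mdim(\widehat{\cM})$. They linked the two through the mean rank $\mrank(\cM)$, which records how fast the rank of the abelian group $\langle F^{-1}A\rangle$ grows when $A\subseteq \cM$ is finite and $F$ runs through F{\o}lner sets (see Section~\ref{S-preliminary} for the definitions). Our purpose is to give a simpler proof of their result \cite[Theorem 1.1]{LL}:

\begin{theorem}[Li--Liang] \label{T-main}
Let $\Gamma$ be a discrete amenable group and let $\cM$ be a left $\Zb\Gamma$-module. Then
$$\mdim(\widehat{\cM})=\mrank(\cM)=\vrank(\cM).$$
\end{theorem}

Neither $\Gamma$ nor $\cM$ is assumed countable, and the common value may be $+\infty$.

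The difficulty lies in the second equality. In \cite{LL} it is reached in three stages, each resting on a different outside theorem. Finitely presented modules are treated with Elek's approximation theorem for kernels \cite{Elek} and a special case of the addition formula for mean rank. The passage to finitely generated modules needs both ranks to be continuous along quotients; for mean rank this comes from the infimum rule for strongly subadditive functions \cite{JMO}. The passage to arbitrary modules uses L\"{u}ck's theorem that $\NG$ is dimension flat over $\Cb\Gamma$ \cite[Theorem 5.1]{Luck98}. These steps occupy \cite[Lemmas 3.2, 3.3, 3.7--3.11, 5.3--5.8]{LL}.

Later work has gone towards greater generality. After partial results of Hayes \cite{Hayes}, Li and Liang extended the theorem to countable modules and countable sofic groups \cite{LL19}. That proof develops relative versions of all three invariants, and a further comparison of the sofic and amenable definitions is needed to return to the setting above. Other proofs of the addition formula, for general mean lengths, were given by Virili \cite{Virili} and by Bai and Liang \cite{BL}.

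We replace the three stages by a direct proof of one formula. For a finite subset $A$ of an arbitrary module $\cM$, let $\fM_A$ be the $\NG$-submodule of $\NG\otimes_{\Zb\Gamma}\cM$ generated by $1\otimes A$. Theorem~\ref{T-local} states that
\begin{equation} \label{E-intro}
\lim_F\frac{\rank\langle F^{-1}A\rangle}{|F|}=\dim_{\NG}\fM_A.
\end{equation}
The supremum over $A$ of the left side is $\mrank(\cM)$, and that of the right side is $\vrank(\cM)$. To prove \eqref{E-intro} we compare the relations among the elements of $A$ over $\NG$ with those over $\Cb\Gamma$. A relation over $\NG$ is an infinite linear combination of translates of finitely many relations of $\cM$. When it is cut off to $F^{-1}$, each translate either survives whole or disappears, except for the few which cross the boundary. So, up to a small codimension, the truncated relations are relations over $\Cb\Gamma$, and the trace of a finite matrix turns this into \eqref{E-intro}.

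None of the three outside theorems is needed, nor is any case of the addition formula for mean rank. From the theory of $\NG$ we use only the commutation theorem and the three basic properties of $\dim_{\NG}$ which are also the starting point of \cite{LL}. The existence of the limit in \eqref{E-intro} comes out of the same estimate. The addition formula, and dimension flatness in the form used in \cite{LL}, then follow in a few lines.

Several ingredients are due to others. Our proof of the first equality in Theorem~\ref{T-main} is a condensed form of the one in \cite[Section 4]{LL}, which builds on Pontryagin's computation of the dimension of a compact abelian group \cite{Pontryagin}; we claim no new idea there. Bounding a von Neumann dimension by the rank of a restriction to a F{\o}lner set, and that rank by a boundary count, goes back to Cheeger and Gromov \cite{CG}, and this idea also drives L\"{u}ck's proof of dimension flatness. Trace estimates like Lemma~\ref{L-trace} appear in the work of Dodziuk and Mathai \cite{DM}, Eckmann \cite{Eckmann} and Elek \cite{Elek}. The number $\dim_{\NG}\fM_A$ is an instance of the relative von Neumann-L\"{u}ck rank of \cite[Definition 7.1]{LL19}, and \eqref{E-intro} can be deduced from the results of \cite{LL}. Our contribution is to prove \eqref{E-intro} first, by a single count in an arbitrary module, so that the reductions become unnecessary.

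Section~\ref{S-preliminary} fixes notation and states the standard facts we rely on. The two equalities of Theorem~\ref{T-main} are proved, independently of each other, in Sections~\ref{S-mdim vs mrank} and \ref{S-mrank vs vrank}. Section~\ref{S-applications} derives dimension flatness and the addition formula.

\section{Preliminaries} \label{S-preliminary}

In what follows $\Gamma$ is a discrete amenable group with identity $e$, and modules are left modules. Given a set $Y$, we write $\cF(Y)$ for the collection of its nonempty finite subsets, and $\Cb[Y]$ for the space of finitely supported functions $Y\to\Cb$, with basis $\{\delta_y\}_{y\in Y}$. Functions on a subset of $Y$ are extended to $Y$ by zero.

\subsection{Group rings} \label{SS-group rings}

The algebra $\NG$ consists of the bounded operators on $\ell^2(\Gamma)$ which commute with right translations. It contains $\Zb\Gamma$ and $\Cb\Gamma$, acting by left translations. An element $x\in \NG$ is determined by the function $x\delta_e=(x_t)_{t\in\Gamma}\in\ell^2(\Gamma)$, with which we identify it. The product in $\NG$ is then convolution.

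Accordingly, for a set $I$, the elements of the free module $(\NG)^{\oplus I}$ are functions on $\Gamma\times I$, and $(\Cb\Gamma)^{\oplus I}=\Cb[\Gamma\times I]$. The group acts by $(tx)(u,i)=x(t^{-1}u,i)$. For $y\in\NG$ and $r\in \Cb[\Gamma\times I]$ the convolution formula reads
\begin{equation} \label{E-convolution}
yr=\sum_{t\in\Gamma}y_t\,(tr),
\end{equation}
where only finitely many terms are nonzero at each point. For $E\subseteq\Gamma$, we write $x|_E$ for the function equal to $x$ on $E\times I$ and to zero elsewhere, and $W|_E=\{x|_E: x\in W\}$ for a space $W$ of functions.

Let $A$ be a finite set. We view $(\NG)^A$ as a dense subspace of $\ell^2(\Gamma\times A)$, and its elements as rows. For a matrix $g$ in the algebra $M_A(\NG)$ of $A\times A$ matrices, put
$$\tr g=\sum_{a\in A}(g_{a,a})_e, \qquad \|g\|_2^2=\tr(g^*g).$$
Thus $\|g\|_2^2$ is the sum of the squared $\ell^2$-norms of the rows of $g$. If $q=q^*=q^2$ is a projection, then $\|q\|_2^2=\tr q$ and $\|qg\|_2^2=\|g\|_2^2-\|(1-q)g\|_2^2\le\|g\|_2^2$.

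We use the commutation theorem \cite[Theorem 6.7.2]{KR2} in the following form. Right multiplication by any $g\in M_A(\NG)$ extends to a bounded $\Gamma$-equivariant operator $\xi\mapsto\xi g$ on $\ell^2(\Gamma\times A)$. If $W$ is a closed $\Gamma$-invariant subspace of $\ell^2(\Gamma\times A)$, then the orthogonal projection onto $W$ is $\xi\mapsto\xi p$ for a projection $p\in M_A(\NG)$. We call $p$ the {\it projection of $W$}. Its rows $\delta_{(e,a)}p$ lie in $W$.

\subsection{von Neumann-L\"{u}ck rank} \label{SS-vrank}

The dimension $\dim_{\NG}\fM\in[0,+\infty]$ of an $\NG$-module $\fM$ is the supremum of $\tr p$ over all finite sets $A$ and idempotents $p\in M_A(\NG)$ for which $(\NG)^Ap$ embeds in $\fM$. We need only the following facts about it \cite[Theorem 6.7]{Luck}.

\begin{theorem} \label{T-dim}
Let $\fM$ be an $\NG$-module.
\begin{enumerate}
\item If $\fL\subseteq\fM$ is a submodule, then $\dim_{\NG}\fM=\dim_{\NG}\fL+\dim_{\NG}(\fM/\fL)$.
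\item If $\fM$ is a directed union of submodules $\fM_j$, then $\dim_{\NG}\fM=\sup_j\dim_{\NG}\fM_j$.
\item If $\fM=(\NG)^Ap$ with $p\in M_A(\NG)$ idempotent, then $\dim_{\NG}\fM=\tr p$.
\end{enumerate}
\end{theorem}

The {\it von Neumann-L\"{u}ck rank} of a $\Zb\Gamma$-module $\cM$ is
$$\vrank(\cM)=\dim_{\NG}(\NG\otimes_{\Zb\Gamma}\cM).$$

\subsection{Amenable groups and mean rank} \label{SS-mrank}

Amenability of $\Gamma$ means that
$$\cB(K,\delta)=\{F\in\cF(\Gamma): |KF\setminus F|<\delta|F|\}$$
is nonempty whenever $K\in\cF(\Gamma)$ and $\delta>0$. These sets form a filter base on $\cF(\Gamma)$, and $\lim_F$ and $\varlimsup_F$ are taken along it.

Let $\cM$ be a $\Zb\Gamma$-module. For $B\in\cF(\cM)$, let $\langle B\rangle$ be the subgroup generated by $B$, and let $\rank\langle B\rangle=\dim_\Qb(\Qb\otimes_\Zb\langle B\rangle)$. As $\Rb$ and $\Cb$ are flat over $\Zb$, this number is also the dimension of the span of $1\otimes B$ in the real vector space $\Rb\otimes_\Zb\cM$, or in the complex vector space $\Cb\otimes_\Zb\cM$. The {\it mean rank} of $\cM$ is
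$$\mrank(\cM)=\sup_{A\in\cF(\cM)}\varlimsup_F\frac{\rank\langle F^{-1}A\rangle}{|F|},$$
where $F^{-1}A=\{s^{-1}a: s\in F, a\in A\}$. Theorem~\ref{T-local} will show that the upper limit is a limit and equals the infimum over $F$, so this agrees with both forms of \cite[Definition 3.5]{LL}.

\subsection{Mean dimension} \label{SS-mdim}

Let $\cU$ be a finite open cover of a compact Hausdorff space $X$. Its order $\ord(\cU)$ is one less than the largest number of its members having a common point, and $\cD(\cU)$ is the least order of a finite open cover refining $\cU$. If $\cV$ refines $\cU$, then $\cD(\cU)\le\cD(\cV)$. We use two classical facts of dimension theory \cite{HW}. The second is Lebesgue's covering theorem; see also \cite[Lemma 3.2]{LW}.

\begin{theorem} \label{T-Lebesgue}
Let $n\ge 0$ be an integer.
\begin{enumerate}
\item Every finite open cover $\cU$ of a finite disjoint union of $n$-dimensional tori has $\cD(\cU)\le n$.
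\item If no member of a finite open cover $\cU$ of an $n$-dimensional cube meets two opposite faces, then $\ord(\cU)\ge n$.
\end{enumerate}
\end{theorem}

When $\Gamma$ acts continuously on $X$ and $F\in\cF(\Gamma)$, let $\cU^F$ be the cover by the sets $\bigcap_{s\in F}s^{-1}U_s$ with $U_s\in\cU$. The {\it mean dimension} of the action \cite[Definition 2.6]{LW} is
$$\mdim(X)=\sup_{\cU}\varlimsup_F\frac{\cD(\cU^F)}{|F|}.$$
This upper limit is known to be a limit \cite[Theorem 6.1]{LW}, and is usually written as one, but that fact plays no part below.

The dual $\widehat{\cM}$ of a $\Zb\Gamma$-module $\cM$ is the compact group of homomorphisms $\cM\to\Rb/\Zb$, with the topology of pointwise convergence and the action $(sx)(a)=x(s^{-1}a)$.

\section{Mean dimension and mean rank} \label{S-mdim vs mrank}

This section establishes the first half of Theorem~\ref{T-main}, along the lines of \cite[Section 4]{LL}.

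\begin{theorem} \label{T-mdim vs mrank}
Every $\Zb\Gamma$-module $\cM$ satisfies $\mdim(\widehat{\cM})=\mrank(\cM)$.
\end{theorem}

The theorem results from the next two lemmas on dividing by $|F|$ and taking upper limits and suprema.

\begin{lemma} \label{L-upper}
For each finite open cover $\cU$ of $\widehat{\cM}$ there is an $A\in\cF(\cM)$ such that $\cD(\cU^F)\le\rank\langle F^{-1}A\rangle$ for all $F\in\cF(\Gamma)$.
\end{lemma}
\begin{proof}
By compactness, $\cU$ has a finite refinement $\cV$ by basic open sets. So there is an $A\in\cF(\cM)$ such that each member of $\cV$ has the form $\{x: x(a)\in O_a \text{ for all } a\in A\}$, with $O_a\subseteq\Rb/\Zb$ open. The members of $\cV^F$ have the same form with $F^{-1}A$ in place of $A$. The restriction map from $\widehat{\cM}$ to the dual of $\langle F^{-1}A\rangle$ is onto, because $\Rb/\Zb$ is divisible. Hence $\cV^F$ is the pullback of a finite open cover of this dual, which is a finite disjoint union of tori of dimension $n=\rank\langle F^{-1}A\rangle$. Pulling back the refinement given by Theorem~\ref{T-Lebesgue}(1), we get $\cD(\cU^F)\le\cD(\cV^F)\le n$.
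\end{proof}

\begin{lemma} \label{L-lower}
For each $A\in\cF(\cM)$ there is a finite open cover $\cU$ of $\widehat{\cM}$ such that $\cD(\cU^F)\ge\rank\langle F^{-1}A\rangle$ for all $F\in\cF(\Gamma)$.
\end{lemma}
\begin{proof}
Let $\cU$ consist of the sets $\{x: x(a)\ne c_a \text{ for all } a\in A\}$, where $c$ ranges over $\{0,1/2\}^A\subseteq(\Rb/\Zb)^A$. Then for each $b\in F^{-1}A$, the function $x\mapsto x(b)$ omits one of the values $0$ and $1/2$ on each member of $\cU^F$, and so on each member of any finite open cover $\cV$ refining $\cU^F$.

Put $n=\rank\langle F^{-1}A\rangle$, and choose $b_1,\dots,b_n\in F^{-1}A$ which are linearly independent in $\Rb\otimes_\Zb\cM$. Linear functionals dual to them give homomorphisms $\varphi_1,\dots,\varphi_n:\cM\to\Rb$ with $\varphi_i(b_i)=1$ and $\varphi_i(b_j)=0$ for $j\ne i$. The continuous map
$$\iota:[0,1/2]^n\to\widehat{\cM},\qquad \iota(\lambda)=\sum_{i=1}^n\lambda_i\varphi_i \bmod \Zb,$$
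satisfies $\iota(\lambda)(b_i)=\lambda_i \bmod \Zb$. Therefore no member of $\iota^{-1}(\cV)$ meets two opposite faces of the cube, and Theorem~\ref{T-Lebesgue}(2) gives $\ord(\cV)\ge\ord(\iota^{-1}(\cV))\ge n$.
\end{proof}

\section{Mean rank and von Neumann-L\"{u}ck rank} \label{S-mrank vs vrank}

We turn to the second half of Theorem~\ref{T-main}, which we prove in a local form.

\begin{theorem} \label{T-local}
Let $\cM$ be a $\Zb\Gamma$-module. For $A\in\cF(\cM)$, let $\fM_A$ be the $\NG$-submodule of $\NG\otimes_{\Zb\Gamma}\cM$ generated by $1\otimes A$. Then
$$\lim_F\frac{\rank\langle F^{-1}A\rangle}{|F|}=\inf_{F\in\cF(\Gamma)}\frac{\rank\langle F^{-1}A\rangle}{|F|}=\dim_{\NG}\fM_A.$$
Consequently $\mrank(\cM)=\vrank(\cM)$.
\end{theorem}

Together, Theorems~\ref{T-mdim vs mrank} and \ref{T-local} give Theorem~\ref{T-main}.

\subsection{A trace estimate} \label{SS-trace}

In the next two lemmas $A$ is a nonempty finite set, $\fL$ is any $\NG$-submodule of $(\NG)^A$, and $p\in M_A(\NG)$ is the projection of the closure $\overline{\fL}$ of $\fL$ in $\ell^2(\Gamma\times A)$. The first lemma is a standard part of L\"{u}ck's theory \cite[Chapter 6]{Luck}. We derive it from Theorem~\ref{T-dim}.

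\begin{lemma} \label{L-closure}
$\dim_{\NG}\fL=\tr p$.
\end{lemma}
\begin{proof}
Since $\fL=\fL p\subseteq(\NG)^Ap$, we have $\dim_{\NG}\fL\le\tr p$.

Let $\varepsilon>0$. The rows of $p$ lie in $\overline{\fL}$, so there is a matrix $g\in M_A(\NG)$ with rows in $\fL$ and $\|p-g\|_2^2<\varepsilon$. Let $q$ be the projection of the closed invariant subspace $\{\xi\in\overline{\fL}:\xi g=0\}$. Its rows lie in this subspace, so $qp=q$ and $qg=0$. Hence
$$\tr q=\|q\|_2^2=\|q(p-g)\|_2^2<\varepsilon.$$
The homomorphism $x\mapsto xg$ maps $(\NG)^Ap$ into $\fL$, and its kernel is contained in $(\NG)^Aq$. By Theorem~\ref{T-dim}, $\tr p\le\dim_{\NG}\fL+\tr q<\dim_{\NG}\fL+\varepsilon$.
\end{proof}

\begin{lemma} \label{L-trace}
For every $E\in\cF(\Gamma)$,
$$\dim_\Cb(\fL\cap\Cb[E\times A])\le|E|\dim_{\NG}\fL\le\dim_\Cb(\fL|_E).$$
\end{lemma}
\begin{proof}
Define an operator $T$ on the finite-dimensional Hilbert space $\Cb[E\times A]$ by $T\xi=(\xi p)|_E$. As a compression of an orthogonal projection, $T$ is self-adjoint with eigenvalues in $[0,1]$. Its trace therefore lies between the dimension of its fixed space and the dimension of its range. The fixed space contains $\fL\cap\Cb[E\times A]$. The range is contained in $\overline{\fL}|_E$, which equals $\fL|_E$ because the latter is finite-dimensional and hence closed. Finally, by equivariance the diagonal entry of $T$ at $(t,a)$ is $(p_{a,a})_e$. So the trace of $T$ is $|E|\tr p$, which is $|E|\dim_{\NG}\fL$ by Lemma~\ref{L-closure}.
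\end{proof}

\subsection{Counting relations} \label{SS-relations}

We apply Lemma~\ref{L-trace} to the relations among the elements of $1\otimes A$.

\begin{proof}[Proof of Theorem~\ref{T-local}]
Take all the elements of $\cM$ as generators. That is, let $R$ be the kernel of the surjective $\Cb\Gamma$-module homomorphism
$$\pi:(\Cb\Gamma)^{\oplus\cM}=\Cb[\Gamma\times\cM]\to\Cb\otimes_\Zb\cM,\qquad \pi(\delta_{(t,a)})=1\otimes ta.$$
For $S\subseteq R$, let $\NG\cdot S$ be the submodule of $(\NG)^{\oplus\cM}$ generated by $S$. Since tensor products are right exact,
$$\NG\otimes_{\Zb\Gamma}\cM=\NG\otimes_{\Cb\Gamma}(\Cb\otimes_\Zb\cM)=(\NG)^{\oplus\cM}/(\NG\cdot R),$$
with $1\otimes a$ corresponding to the class of $\delta_{(e,a)}$. Hence $\fM_A\cong(\NG)^A/\fL$, where
$$\fL=(\NG)^A\cap(\NG\cdot R).$$

For $F\in\cF(\Gamma)$ put $E=F^{-1}$ and $R_E=R\cap\Cb[E\times A]$. On $\Cb[E\times A]$ the map $\pi$ has kernel $R_E$, and its image is the span of $1\otimes F^{-1}A$. Thus
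\begin{equation} \label{E-complement}
\frac{\rank\langle F^{-1}A\rangle}{|F|}=|A|-\frac{\dim_\Cb R_E}{|E|},\qquad \dim_{\NG}\fM_A=|A|-\dim_{\NG}\fL.
\end{equation}
As $R_E\subseteq\fL\cap\Cb[E\times A]$, the first inequality of Lemma~\ref{L-trace} gives, for every $F$,
\begin{equation} \label{E-upper}
\frac{\dim_\Cb R_E}{|E|}\le\dim_{\NG}\fL.
\end{equation}

For the opposite estimate, let $\varepsilon>0$. The module $\fL$ has finite dimension and is the directed union of the submodules $\fL_S=(\NG)^A\cap(\NG\cdot S)$, $S\in\cF(R)$. By Theorem~\ref{T-dim}(2) we can fix $S\in\cF(R)$ with $\dim_{\NG}\fL_S>\dim_{\NG}\fL-\varepsilon$. Choose $K\in\cF(\Gamma)$ with $S\subseteq\Cb[K\times\cM]$, and set
$$\partial E=\{t\in\Gamma: tK \text{ meets both } E \text{ and } \Gamma\setminus E\}.$$
If $r\in S$ and $t\notin\partial E$, then $(tr)|_E$ is either $tr$ or $0$, and in both cases $\pi$ annihilates it. By \eqref{E-convolution}, each element of $\fL_S|_E$ is a linear combination of the finitely many functions $(tr)|_E$ with $r\in S$ and $t\in EK^{-1}$. So $\pi(\fL_S|_E)$ lies in the span of the vectors $\pi((tr)|_E)$ with $r\in S$ and $t\in\partial E$. On the other hand $\fL_S|_E\subseteq\Cb[E\times A]$, so the kernel of $\pi$ on $\fL_S|_E$ lies in $R_E$. The second inequality of Lemma~\ref{L-trace}, applied to $\fL_S$, now yields
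\begin{equation} \label{E-count}
|E|\dim_{\NG}\fL_S\le\dim_\Cb(\fL_S|_E)\le\dim_\Cb R_E+|S|\,|\partial E|.
\end{equation}

If $t\in\partial E$, then $t\in EK^{-1}$, and so $tk\in EK^{-1}K\setminus E$ for some $k\in K$. Therefore
$$|\partial E|\le|K|\,|EK^{-1}K\setminus E|=|K|\,|K^{-1}KF\setminus F|.$$
For all $F\in\cB\big(K^{-1}K,\varepsilon/(|S||K|)\big)$ we thus obtain from \eqref{E-count}
\begin{equation} \label{E-lower}
\frac{\dim_\Cb R_E}{|E|}>\dim_{\NG}\fL-2\varepsilon.
\end{equation}
By \eqref{E-complement}, \eqref{E-upper} and \eqref{E-lower}, the quotient $\rank\langle F^{-1}A\rangle/|F|$ is never less than $\dim_{\NG}\fM_A$ and converges to it. This is the first assertion.

Finally, $\NG\otimes_{\Zb\Gamma}\cM$ is the directed union of the submodules $\fM_A$, so Theorem~\ref{T-dim}(2) gives
\[
\vrank(\cM)=\sup_{A\in\cF(\cM)}\dim_{\NG}\fM_A=\mrank(\cM). \qedhere
\]
\end{proof}

\section{Applications} \label{S-applications}

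The proof of Theorem~\ref{T-main} is complete. We close by showing how two known results, on which the earlier proof drew, follow from it. The point is that $\rank\langle F^{-1}A\rangle$ does not depend on the module in which $A$ sits. The first result is L\"{u}ck's dimension flatness \cite[Theorem 5.1]{Luck98}, in the form used in \cite[Lemmas 5.7 and 5.8]{LL}.

\begin{corollary} \label{C-flat}
If $\cM_1\subseteq\cM_2$ are $\Zb\Gamma$-modules, then the kernel of the induced map $\theta:\NG\otimes_{\Zb\Gamma}\cM_1\to\NG\otimes_{\Zb\Gamma}\cM_2$ has dimension zero.
\end{corollary}
\begin{proof}
For $A\in\cF(\cM_1)$, form $\fM_A$ inside $\NG\otimes_{\Zb\Gamma}\cM_1$. Theorem~\ref{T-local}, applied to $\cM_1$ and to $\cM_2$, shows that $\fM_A$ and $\theta(\fM_A)$ have the same finite dimension. By Theorem~\ref{T-dim}(1), $\fM_A\cap\ker\theta$ has dimension zero. These submodules form a directed family with union $\ker\theta$, so Theorem~\ref{T-dim}(2) applies.
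\end{proof}

The second is the addition formula \cite[Theorem 3.6, Lemma 5.7, Corollary 6.1]{LL}.

\begin{corollary} \label{C-addition}
If $\cM_1\subseteq\cM_2$ are $\Zb\Gamma$-modules, then
$$\vrank(\cM_2)=\vrank(\cM_1)+\vrank(\cM_2/\cM_1).$$
The same identity holds for the mean ranks of these modules and for the mean dimensions of their duals.
\end{corollary}
\begin{proof}
By Corollary~\ref{C-flat} the image of $\theta$ has dimension $\vrank(\cM_1)$, and by right exactness its cokernel is $\NG\otimes_{\Zb\Gamma}(\cM_2/\cM_1)$. Now apply Theorem~\ref{T-dim}(1), and then Theorem~\ref{T-main}.
\end{proof}

\end{document}
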